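\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}\ }
\newcommand{\cvd}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}[theorem]{Main Theorem}

\begin{document}
\title{On the period of the continued fraction for square roots of integers with few digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
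\maketitle

\begin{abstract}
\noindent Let $D$ run through the integers with a bounded number of nonzero digits in a fixed base. We prove that if the period of $\sqrt D$ is bounded, or merely if the fundamental solution of Pell's equation is bounded by a fixed power of $D$, then this solution comes from one of finitely many polynomial identities. Nothing is assumed about the positions of the digits. The proof rests on a Subspace Theorem for linear forms with coefficients in varying number fields. This also gives Roth's theorem, with a constant polynomial in the height, for all real roots of polynomials whose coefficients have few digits.
\end{abstract}

\section{Introduction}

For a positive integer $D$ which is not a square, let $\ell(D)$ be the length of the period of the continued fraction for $\sqrt D$, and let $\eps_D=x+y\sqrt D>1$ be the fundamental solution of $x^2-Dy^2=\pm1$. Since $\eps_D$ is the product of the complete quotients in a period,
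\begin{equation}\label{period}
\eps_D<(2\sqrt D)^{\ell(D)}.
\end{equation}
Diao \cite{Di} has shown that $\log\eps_D/\log D\to\infty$ for almost all $D$. For an individual $D$ taken from a thin set, one would like to know that a short period always has an algebraic cause.

Values of polynomials were studied by Schinzel \cite{Sch}. For power sums $b_1c_1^n+\dots+b_kc_k^n$ the problem was posed by Corvaja and Zannier \cite{CZ1}. Bugeaud and Luca \cite{BL} and Scremin \cite{Scr} proved that the period tends to infinity unless the power sum is close to a square, and Scremin went on to relate bounded periods to expansions whose partial quotients are power sums. His tool, later extended by Fuchs and Heintze \cite{FH}, is a lower bound for rational approximations. It has an exponent larger than $2$ and holds for denominators below $Q^n$, with $Q$ close to $1$.

In all these works the terms depend on one parameter $n$. Here we allow independent exponents, as in
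$$D=a_1b^{n_1}+\dots+a_kb^{n_k}.$$
The new difficulty is visible for $D=4^n(2^m+1)+1$, when $m\to\infty$ and $m=o(n)$. Then $\sqrt D$ is close to $2^n\sqrt{2^m+1}$, and the coefficient $\sqrt{2^m+1}$ does not stay in any number field. The Subspace Theorem does not apply, and neither does its version with moving targets \cite{RV}, which needs a fixed field. The same obstacle appears in deciding whether $D$ is a square. The method of \cite{CZ2} needs exponents of comparable size, and the case of four binary digits required Pad\'e approximations \cite{CZ3}; see \cite{DNR,WX} for recent work.

We first prove a Subspace Theorem whose coefficients are values of arbitrary algebraic functions at $(b^{n_1},\dots,b^{n_k})$ (Theorem \ref{sub}). From it we determine all unusually good rational approximations to such values, with the exponent $2$ and for all denominators (Theorem \ref{roth}, Corollary \ref{digits}). This yields a criterion for the period to tend to infinity (Corollary \ref{block}) and a description of all the cases in which $\eps_D$ is bounded by a power of $D$ (Main Theorem \ref{pell}).

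The proof of Theorem \ref{sub} follows the plan of Roth and Schmidt \cite{S}, but the powers of $b$ become further variables of the auxiliary polynomial. Differentiating with respect to the argument of an algebraic function is familiar from the method of $G$-functions \cite{Bo,Ch}. To do this at several scales at once, we replace one algebraic function by a chain of them, one for each scale. In deducing Theorem \ref{roth} we multiply by a large box of monomials, a device taken from \cite{BCZ}.

Results of this kind are predicted by Vojta's conjecture for points of bounded degree \cite{V}. Proofs of the $abc$ conjecture and of an explicit form of Vojta's inequality have been announced very recently; we know them only as quoted in \cite{X1,X2}. One should expect our statements to be deducible from the general inequality too. The proofs below make no use of these announcements.

\section{Notation}

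We denote by $\Gamma$ a multiplicative group generated by finitely many integers $\ge2$, and by $S$ the set of their prime divisors. We write $h$ for the absolute logarithmic height. The height of a tuple, matrix or polynomial is the largest height of its entries or coefficients, and that of a subspace is the height of its Pl\"ucker point. The maximum norm is written $|\cdot|$, and $u^\mu=u_1^{\mu_1}\cdots u_k^{\mu_k}$.

A set $\cU\subseteq\Gamma^k$ is {\sl regular} if for every $\mu\in\Z^k$
$$h(u^\mu)\ll_\mu 1+|\log u^\mu|\qquad(u\in\cU).$$
The main example is the set of all $(b^{n_1},\dots,b^{n_k})$, for an integer $b\ge2$. Another is the set of all $(c_1^n,\dots,c_k^n)$, for positive integers $c_i$, which corresponds to power sums.

A {\sl substitution} is a map $\phi(V)=(c_1V^{\mu_1},\dots,c_kV^{\mu_k})$ in $r\ge0$ variables, where $c_i\in\Gamma$ and the vectors $\mu_i\in\Z^r$ span $\Q^r$. It is injective on $\Gamma^r$. In the main example, it amounts to restricting $(n_1,\dots,n_k)$ to a coset of a subgroup of $\Z^k$.

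Given the base $b$, an integer is {\sl $k$-sparse} if it is a sum of at most $k$ terms $\pm b^n$ with $n\ge0$. An integer with $k$ nonzero digits is $k(b-1)$-sparse.

\section{Statements}

In this section $\cU\subseteq\Gamma^k$ is a regular set and $F\in\Q[U_1^{\pm1},\dots,U_k^{\pm1},Y]$. All the results depend on the following theorem, in which the field of coefficients changes with $u$.

\begin{theorem}\label{sub}
Given $n\ge2$ and $\delta,\kappa>0$, there is a constant $C$ with the following property. Let $u\in\cU$ with $F(u,Y)\ne0$, and let $L\in\GL_n(\R)$ have entries in the splitting field of $F(u,Y)$. Let $s$ be a diagonal matrix with diagonal entries in $\Gamma$, let $x\in\Z^n$, and let
$$T\ge\max\{h(s),\ h(x),\ C(1+h(u)+h(L))\}.$$
If
\begin{equation}\label{prod}
\prod_{j=1}^n|(Lsx)_j|\le e^{-\delta T}\det s,
\end{equation}
then $sx$ lies in a proper subspace of $\Q^n$ of height at most $\kappa T$.
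\end{theorem}

The next theorem says that every large partial quotient of a root of $F(u,Y)$ is accounted for by a rational function.

\begin{theorem}\label{roth}
Given $\epsilon>0$, there are finitely many pairs $(\phi,R)$, with $\phi$ a substitution and $R\in\Q(V)$, having the following property. Let $u\in\cU$ with $F(u,Y)\neq0$, let $\theta$ be a real root of $F(u,Y)$, and put $H=\exp h(F(u,Y))$. If $p$ and $q\ge1$ are coprime integers and
\begin{equation}\label{approx}
\Big|\theta-\frac pq\Big|\le\frac1{q^2(qH)^{\epsilon}},
\end{equation}
then $u=\phi(v)$ and $p/q=R(v)$, for one of the pairs and some $v\in\Gamma^r$.
\end{theorem}

In terms of digits it takes the following form.

\begin{corollary}\label{digits}
Given $b,k,d$ and $\epsilon>0$, there is $k'$ with the following property. Let $H\ge2$, and let $\theta$ be a real root of a nonzero polynomial of degree at most $d$ whose coefficients are $k$-sparse and at most $H$ in absolute value. Then every solution $p/q$ of {\rm(\ref{approx})} is a quotient of two $k'$-sparse integers of absolute value at most $H^{k'}$. Moreover,
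$$\Big|\theta-\frac pq\Big|\ge H^{-k'}q^{-2-\epsilon}\qquad\text{for all rationals } \frac pq\ne\theta,\ q\ge1.$$
\end{corollary}

We turn to square roots. A short period is possible only if the leading digits of $D$ form a square.

\begin{corollary}\label{block}
Fix $b,k$ and $\eta>0$. Let $D$ run through the positive integers with at most $k$ nonzero digits in base $b$ for which none of the numbers
$$b^j\lfloor D/b^j\rfloor,\qquad D^{1-\eta}\le b^j\le D,$$
is a square. Then only finitely many of these $D$ are squares, and both $\log\eps_D/\log D$ and $\ell(D)$ tend to infinity with $D$.
\end{corollary}

\head{Remark 1} For fixed $k$ this applies to $D=2^{n_1}+\dots+2^{n_k}+1$ with distinct odd $n_i$. The case $k=1$ is the example in the title of \cite{BL}. It also applies to the integers with at most $k$ nonzero decimal digits, all taken from $\{2,3,7,8\}$.

\medskip
The Main Theorem has no hypothesis on the leading digits. By (\ref{period}), it covers all the $D$ whose period is below a given bound.

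\begin{main}\label{pell}
Let $f\in\Q[U_1^{\pm1},\dots,U_k^{\pm1}]$ and $A,\eta>0$. There are finitely many identities
$$X^2-(f\circ\phi)\,Y^2=\pm Z^2,$$
with $\phi$ a substitution and $X,Y,Z\in\Z[V_1^{\pm1},\dots,V_r^{\pm1}]$, having the following property. If $u\in\cU$ and $D=f(u)$ is a positive nonsquare integer with $\eps_D\le D^A$, then for one of the identities and some $v\in\Gamma^r$
$$u=\phi(v),\qquad \eps_D=\frac{X(v)+Y(v)\sqrt D}{Z(v)},\qquad h(Z(v))\le\eta\log D.$$
Further, given $b,k,A,\eta$, there is $k'$ such that, if $D$ is $k$-sparse and $\eps_D=x+y\sqrt D\le D^A$, then $z$, $zx$ and $zy$ are $k'$-sparse for some integer $1\le z\le D^\eta$.
\end{main}

\head{Remark 2} The factor $z$ cannot be omitted. Let $w=2^j\ge4$ and $a=w^m-1$. Then $D=a^2+w-1=w^{2m}-2w^m+w$ is $3$-sparse in base $2$ and has period $2$. But $y=2(1+w+\dots+w^{m-1})$ is not $(m-1)$-sparse.

\head{Remark 3} The proofs are ineffective and give no rate of growth for the period. They do not cover sums such as $2^m+3^n+1$, since the set of all $(2^m,3^n)$ is not regular.

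\section{Auxiliary results}

We use freely the inequalities of Liouville and Gelfond and Siegel's lemma, for which see \cite{BG}. We need the theorem of Schmidt and Schlickewei \cite[Ch.~7]{BG} in the following form. It is obtained by taking the coordinates as linear forms at the primes of $S$, since $\prod_{p\in S}|s_jx_j|_p\le s_j^{-1}$.

\begin{theorem}\label{schmidt}
Fix $L\in\GL_n(\Q)$ and $\delta>0$. The vectors $sx$, with $s$ and $x$ as in Theorem \ref{sub}, which satisfy {\rm(\ref{prod})} for some $T\ge\max\{h(s),h(x)\}$, lie in finitely many proper subspaces of $\Q^n$.
\end{theorem}

The next lemma is Schmidt's reduction to hyperplanes. Its implied constants depend only on $n$.

\begin{lemma}\label{geom}
Let $M\in\GL_n(\R)$ with $|\det M|=1$. Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of the norm $|Mx|$ on $\Z^n$, attained at independent vectors $g_1,\dots,g_n$. Let $1\le r<n$, $N=\binom nr$, and
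$$H=\{\omega\in\textstyle\bigwedge^{n-r}\Q^n:\ \omega\wedge g_1\wedge\dots\wedge g_r=0\}.$$
If $\lambda_r/\lambda_{r+1}$ is small enough in terms of $n$, there is a positive diagonal matrix $E$, with $\det E=1$ and $|E|\ll(\lambda_n/\lambda_1)^n$, such that the hyperplane $H$ is spanned by integer vectors $\omega$ with
$$\big|E\,(\textstyle\bigwedge^{n-r}M)\,\omega\big|\ll(\lambda_r/\lambda_{r+1})^{1/N}.$$
\end{lemma}

\head{Proof.} We use Theorems 1A, 3A and 7A of \cite[Ch.~IV]{S}. Let $\nu_1\le\dots\le\nu_N$ be the minima for $\bigwedge^{n-r}M$. Their product is $\asymp1$ by Minkowski's theorem. By Mahler's theorem they are comparable to the products $\lambda_I=\prod_{i\in I}\lambda_i$, $|I|=n-r$, taken in increasing order. Hence $\nu_{N-1}/\nu_N\asymp\lambda_r/\lambda_{r+1}$. The vectors $\bigwedge_{i\in I}g_i$ with $I\ne\{r+1,\dots,n\}$ span $H$ and have norm $\ll\nu_{N-1}$. So $H$ is the span of the first $N-1$ minimal vectors.

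Davenport's lemma concerns positive numbers $\rho_1\ge\dots\ge\rho_N$ with product $1$ and with $\rho_i\nu_i$ nondecreasing. It says that, after multiplying the coordinates by the $\rho_i$ in a suitable order, the minima become $\asymp\rho_i\nu_i$, and every integer vector outside the span of the first $N-1$ old minimal vectors has norm $\gg\rho_N\nu_N$. Take $\rho_i=\rho/\nu_i$ for $i<N$ and $\rho_N=\rho/\nu_{N-1}$. Then $\rho^N\asymp\nu_{N-1}/\nu_N$, and the first $N-1$ new minimal vectors have norm $\ll\rho$ and lie in $H$. \cvd

In place of Roth's lemma we use a weak form of Faltings' product theorem \cite{Fa}, which has a short proof. Give the variables $Y_1,\dots,Y_N$ positive weights $t_1,\dots,t_N$. The {\sl index} at $z\in\C^N$ of a holomorphic function is the least value of $\sum t_l\gamma_l$ over the monomials $(Y-z)^\gamma$ of its Taylor series. For a polynomial $R$ put $\cD(R)=\sum t_l\deg_{Y_l}R$, and let $\mathrm m(R)$ be its logarithmic Mahler measure.

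\begin{lemma}\label{zero}
For $0<c\le1$ there is $C=C(N,c)$ with the following property. Let $\eta\ge1/\min t_l$, and let $R\in\Z[Y_1,\dots,Y_N]$ be nonconstant, with $\ind_zR\ge c\,\cD(R)$ and $\mathrm m(R)\le\eta\,\cD(R)$. Then there is a nonconstant $Q\in\Z[Y_1,\dots,Y_N]$ such that $Q(z)=0$, $\mathrm m(Q)\le C\eta\,\cD(Q)$, and $\cD(Q)\le Ct_l$ for every variable $Y_l$ occurring in $Q$.
\end{lemma}

\head{Proof.} We use induction on the number of variables occurring in $R$. On nonzero integer polynomials, $\ind_z$, $\cD$ and $\mathrm m$ are nonnegative and additive in products, and $\ind_z\le\cD$. The nonconstant irreducible factors of $R$ with $\ind_z<c\cD/2$ contribute less than $c\cD(R)/2$ to its index. So do those with $\mathrm m>2\eta\cD/c$. Hence there is a nonconstant irreducible factor $G$ such that, with $\cD=\cD(G)$,
$$\ind_zG\ge c\cD/2,\qquad \mathrm m(G)\le2\eta\cD/c.$$
If all the variables of $G$ have weight at least $c\cD/4$, take $Q=G$.

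Otherwise let $Y$ be a variable of weight $t<c\cD/4$ with $p=\deg_YG\ge1$. Both $G$ and $\partial G/\partial Y$ have index at least $c\cD/4$. Their resultant $R'$ with respect to $Y$ is nonzero, because $G$ is irreducible. The sum of the absolute values of the coefficients of $G$ is at most $2^{\sum\deg_{Y_l}G}e^{\mathrm m(G)}$, and $\sum\deg_{Y_l}G\le\eta\cD$. So Sylvester's determinant gives
$$\cD(R')\le2p\cD,\qquad \mathrm m(R')\le2p\,(\mathrm m(G)+2\eta\cD)\le8p\eta\cD/c.$$
The resultant is unchanged by translating $Y$, so we may suppose that the $Y$-coordinate of $z$ is $0$. The entries in the column of Sylvester's matrix belonging to $Y^i$ then have index at least $c\cD/4-it$. As $t\le\cD/p$, this is at least $c\cD/8$ for $0\le i\le cp/8$. Therefore
$$\cD(R')\ge\ind_zR'\ge c^2p\cD/64.$$
Thus $R'$ satisfies the hypotheses with $c^2/128$ and $512\eta/c^3$ in place of $c$ and $\eta$, and it has fewer variables. \cvd

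Finally, we need Eisenstein's theorem with a bound.

\begin{lemma}\label{eis}
Let $G\in\Q[z_1,\dots,z_N,Y]$, and suppose that $G(0,Y)$ is separable of degree $d=\deg_YG\ge1$. Let $y_1(z),\dots,y_d(z)$ be the power series roots of $G$. Put
$$\Phi(z)=\big(y_i(z)^{j-1}\big)_{1\le i,j\le d},\qquad \Theta(z)=\Phi(0)^{-1}\Phi(z).$$
There is an integer $a\ge2$, with $\log a\ll1+h(G)$, such that $\Theta(az)$ has rational integer coefficients and the coefficients of $z^\gamma\ne1$ in $\Theta$ and in the $y_i$ are at most $a^{\gamma_1+\dots+\gamma_N}$ in absolute value. The implied constant depends only on $N$ and $\deg G$.
\end{lemma}

\head{Proof.} An automorphism of $\overline\Q$ permutes the rows of $\Phi(0)$ and of $\Phi(z)$ in the same way, so $\Theta$ has rational coefficients. The series $w=y_i-y_i(0)$ satisfies an equation $w=\sum g_{\gamma j}z^\gamma w^j$, a finite sum over pairs with $\gamma\ne0$ or $j\ge2$. The $g_{\gamma j}$ have degree at most $d$ and height $\ll1+h(G)$. By induction, a coefficient of $w$ of total degree $l$ is a polynomial in the $g_{\gamma j}$, of degree at most $2l-1$, with nonnegative integer coefficients. Its value when all $g_{\gamma j}=1$ is $e^{O(l)}$, by the analytic implicit function theorem. This bounds the denominators and the conjugates of the coefficients of $y_i$, and hence of $\Theta$. \cvd

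\section{Proofs}

We argue with sequences of counterexamples. To avoid passing repeatedly to subsequences, fix a nonprincipal ultrafilter on the indices. Objects depend on the index unless they are called {\sl fixed}. Assertions are meant for almost all indices, and limits and the symbols $o$, $O$, $\asymp$ refer to the ultrafilter. Sequences of complex numbers then form a field ${}^*\C$, and a sequence with finitely many values is fixed. All algebraic numbers will have bounded degree. The letter $c$ denotes fixed positive constants.

A {\sl frame} is a sequence $v\in\Gamma^r$, with $r\ge0$ fixed, such that $t_l=h(v_l)\to\infty$ for each $l$ and
$$|\log v^\mu|\gg\max\{t_l:\mu_l\ne0\}\qquad\text{for each fixed }\mu\ne0.$$
By Liouville's inequality a frame has the following property.

\begin{itemize}
\item[(D)] Let $Q\ne0$ be a Laurent polynomial with fixed support and algebraic coefficients, such that $h(Q)=o(t_l)$ for each variable $V_l$ occurring in it. Then $Q(v)$ is asymptotic to one of its terms. In particular $Q(v)\ne0$.
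\end{itemize}

Thus the subfield $\Q(v)$ of ${}^*\C$, which consists of the values at $v$ of {\sl fixed} rational functions, is isomorphic to $\Q(V)$. We group the coordinates of $v$ into {\sl blocks} by the relation $t_l\asymp t_{l'}$. We write $v=(v',v'')$, where $v''$ is the block of largest height. Since $\Gamma/\Gamma^M$ is finite, for fixed $M_l\geq1$ we can write $v_l=c_lw_l^{M_l}$ with $c_l\in\Gamma$ fixed. Then $w$ is again a frame, which we call a {\sl refinement} of $v$.

\begin{lemma}\label{frame}
Every sequence $u$ in a regular set equals $\phi(v)$, for a fixed substitution $\phi$ and a frame $v$.
\end{lemma}

\head{Proof.} The groups $\{\mu'\in\Z^k:h(u^{\mu'})=O(1+h(u^\mu))\}$, for $\mu\in\Z^k$, are saturated and totally ordered by inclusion. So they form a finite chain. Choose a basis of $\Z^k$ adapted to it. The basis vectors $\mu$ in the smallest group give fixed numbers $u^\mu$. Let $v_1,\dots,v_r$ be the numbers given by the others. By the choice of the basis, $h(v^\mu)\asymp\max\{t_l:\mu_l\ne0\}$ for $\mu\neq0$. Regularity shows that $v$ is a frame. \cvd

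Let $w$ be a block and $t=h(w)$. A {\sl simple polynomial} for $w$ is one of the form
$$G(W,Y)=G^0(Y)+\sum_{\mu}W^\mu G^\mu(Y),$$
where $\mu$ runs through a fixed finite set with $w^\mu<1$, all coefficients are rational of height $o(t)$, and $G^0$ is separable of the fixed degree $\deg_YG\ge1$. Regard the $z_\mu=W^\mu$ as independent variables and apply Lemma \ref{eis}, which gives $a=e^{o(t)}$. On the polydisc $|W_l/w_l-1|\le1/2$ we have $|z_\mu|\le e^{-ct}$. So the series converge there to functions $y_i(W)$, $\Phi(W)$ and $\Theta(W)=I+o(1)$. In particular the $y_i(W)$ are the distinct roots of $G(W,Y)$. We write $y_i^0$ and $\Phi^0$ for the constant terms of the series.

\begin{lemma}\label{simple}
Let $v$ be a nonempty frame and $t=h(v)$, and let finitely many elements of ${}^*\C$ be algebraic over $\Q(v)$. After refining $v''$, there is a simple polynomial $G$ for $v''$, with coefficients in $\Q(v')$, such that each root of $G(v'',Y)$ generates one and the same extension of $\Q(v)$, and this extension contains the given elements.

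For $\theta$ in this extension and any fixed $C$, there is a finite sum with
\begin{equation}\label{expansion}
\Big|\theta-\sum_\mu\theta_\mu\,v''^{\,\mu}\Big|\le e^{-Ct},
\end{equation}
where the $\theta_\mu$ are algebraic over $\Q(v')$. If $\theta\in\Q(v)$, they may be taken in $\Q(v')$.
\end{lemma}

\head{Proof.} By (D), $-\lim(\log|a|)/t$ is a real valuation on $\Q(v)$. Its residue field is $\Q(v')$, and its value group is freely generated by the values of the coordinates of $v''$. Take a Galois extension containing the given elements, of degree $M$, say. The residue characteristic is $0$. So an extension of degree dividing $M$ of the strict henselization lies in the field generated by the $M$-th roots of the coordinates of $v''$. Hence, after refining $v''$ with exponent $M$, our extension becomes unramified (Abhyankar's lemma).

By weak approximation, choose an element $y$ which is integral at all prolongations of the valuation, and whose residues generate the residue fields and have distinct minimal polynomials over $\Q(v')$. The characteristic polynomial of $y$ has integral coefficients and separable reduction, so $y$ generates the extension. Its coefficients have a common denominator of the form $1+{}$(terms of positive valuation). Multiplying by this denominator gives $G$.

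The elements admitting the expansions (\ref{expansion}) form a ring. It contains $\Q(v)$, by the geometric series, and it contains $y$, by Lemma \ref{eis}. \cvd

Now let $v$ be a frame and let $T\to\infty$ with $h(v)=o(T)$. Take a simple polynomial $G_i$ for each of the blocks $w_1,\dots,w_g$, with matrices $\Phi_i$ and $\Theta_i$. Let $\rho$ be a fixed homomorphism from the product of the corresponding general linear groups to $\GL_n$, given by polynomials with integer coefficients. Put $\Theta=\rho(\Theta_1,\dots,\Theta_g)$. This matrix has three properties.

\begin{itemize}
\item[(a)] It is a power series in monomials $z_\mu=V^\mu$, with constant term $I$. Let $t(\mu)$ be the height of the block to which $\mu$ belongs. There are positive integers $a_\mu=e^{o(t(\mu))}$ such that $a^\gamma$ is both a denominator and a bound for the coefficient of $z^\gamma$.

\item[(b)] Put $v(1+Z)=(v_l(1+Z_l))_l$ and $\Psi(Z)=\Theta(v(1+Z))^{-1}\Theta(v)$. There are positive integers $q_l=e^{O(t_l)}$ such that $\Psi(q_1Z_1,\dots,q_rZ_r)$ has integer coefficients.

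\item[(c)] For permutation matrices $\Pi=(\Pi_i)$ put $\Theta_\Pi=\rho\big(((\Phi_i^0)^{-1}\Pi_i\Phi_i)_i\big)$. These matrices of algebraic functions are permuted by conjugation over $\Q(V)$. There is a nonzero $\Delta\in\Z[V]$ such that the entries of all $\Delta\Theta_\Pi^{-1}$ satisfy monic equations over $\Z[V]$. Both $\Delta$ and these equations have bounded degree and height $o(T)$.
\end{itemize}

Property (a) follows from Lemma \ref{eis}. For (b), apply that lemma to $G_i(w_i(1+Z),Y)$, multiplied by a monomial in the $1+Z_l$. This polynomial has height $O(h(w_i))$ and involves only the variables of one block. Its matrix is $\Theta_i(w_i)^{-1}\Theta_i(w_i(1+Z))$, and we invert it and apply $\rho$. For (c), clear the denominators in $G_i$ and $G_i^0$, and let $\Delta$ be a fixed power of the product of their discriminants and leading coefficients.

A {\sl twisted norm} is a norm on $\R^n$ of the form
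\begin{equation}\label{norm}
\|x\|=|A^{-1}L\,\Theta(v)\,s\,x|.
\end{equation}
Here $A$ is positive diagonal, with $\log A_j=O(T)$. The matrix $L$ is invertible, of height $o(T)$, with entries in a {\sl fixed} real number field $\F$. The matrix $s$ is diagonal, with $s_j\in\Gamma$ and $h(s)=O(T)$, and it commutes with the image of $\rho$. The next lemma is the heart of the paper.

\begin{lemma}\label{hyper}
Let $n\ge2$ and $\delta>0$ be fixed, and suppose that $\det A\le e^{o(T)}\det s$ in {\rm(\ref{norm})}. If a hyperplane $H$ of $\Q^n$ is spanned by integer vectors $x_1,\dots,x_{n-1}$ of norm at most $e^{-\delta T}$, then $h(sH)=o(T)$.
\end{lemma}

\head{Proof.} Suppose that $h(sH)\gg T$. Pass to a subsequence along which this and our other, countably many, asymptotic relations hold in the ordinary sense. We shall fix a large number $B$ and then a large integer $m$. We take $m$ members of the sequence, distinguished by a subscript $i$. The first runs to infinity. Each later one is so far out that its $T$ and all its $t_l$ exceed the square of the preceding $T$. Put $\Lambda=T_m$. The symbol $o$ now refers to this process, with $B$ and $m$ fixed. The constants $C_0,C_1,\dots$ do not depend on $B$ or $m$.

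\step{Step 1: a basis of polynomials.} We consider one member and omit $i$. Put
$$d=\lceil\Lambda/T\rceil,\qquad N_l=\lceil B\Lambda/t_l\rceil.$$
These numbers are $o(\Lambda)$, and $\Lambda\le dT\le2\Lambda$. Let $\mathcal V$ be the $\F$-span of the monomials $V^\alpha X^\beta$ with $|\alpha_l|\le N_l$, $\beta_j\ge0$ and $\beta_1+\dots+\beta_n=d$.

Let $x_n$ be a coordinate vector outside $H$. We evaluate polynomials at
\begin{equation}\label{test}
V=v(1+Z),\qquad X=\Psi(Z)\,s\,x,\qquad x=\xi_1x_1+\dots+\xi_nx_n,
\end{equation}
on the complex polydisc
\begin{equation}\label{disc}
|Z_l|\le1/2,\qquad|\xi_j|\le1\quad(j<n),\qquad|\xi_n|\le e^{-C_0T}.
\end{equation}
For $C_0$ large we have $\|x\|\le ne^{-\delta T}$ there, and $|X|\le e^{O(T)}$. The purpose of $\Psi$ is that $\Theta(V)X=\Theta(v)sx$ does not depend on $Z$. Hence
$$|(L\Theta(V)X)^\beta|\le A^\beta e^{-\delta\Lambda+o(\Lambda)}.$$

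Expand $(L\Theta X)^\beta$ in powers of the $z_\mu$, and let $F_\beta(V,X)$ be the sum of the terms with $\sum\gamma_\mu t(\mu)\le C_1\Lambda$. It has degree at most $C_2\Lambda/t_l$ in $V_l^{\pm1}$. By (a), a product of $d$ entries of $\Theta$ is majorized by $\prod_\mu(1-a_\mu z_\mu)^{-d}$. It follows that the coefficients of all the $F_\beta$ have a common denominator $e^{o(\Lambda)}$, and conjugates at most $e^{o(\Lambda)}$ in absolute value. As $|z_\mu|\le e^{-ct(\mu)}$, it also follows that the omitted terms contribute at most $|X|^de^{-cC_1\Lambda/2+o(\Lambda)}$. So, for $C_1$ large,
$$|F_\beta(V,X)|\le A^\beta e^{-\delta\Lambda+o(\Lambda)}.$$

Call $\alpha$ {\sl inner} if $|\alpha_l|\le N_l-C_2\Lambda/t_l$ for all $l$. The other $\alpha$ form a proportion $O(1/B)$. Define
$$\begin{array}{lll}
E_{\alpha\beta}=V^\alpha F_\beta,&\omega_\infty(\alpha,\beta)=\log(v^\alpha A^\beta)-\delta\Lambda,&\text{if $\alpha$ is inner},\\[2pt]
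E_{\alpha\beta}=V^\alpha(LX)^\beta,&\omega_\infty(\alpha,\beta)=\log(v^\alpha A^\beta)+C_3\Lambda,&\text{otherwise}.
\end{array}$$
Each $E_{\alpha\beta}$ lies in $\mathcal V$, and equals $V^\alpha(LX)^\beta$ plus terms $V^{\alpha'}X^{\beta'}$ with $v^{\alpha'}<v^\alpha$. So the $E_{\alpha\beta}$ form a basis of $\mathcal V$. For $C_3$ large we have, on (\ref{disc}),
\begin{equation}\label{size}
|E_{\alpha\beta}|\le\exp(\omega_\infty(\alpha,\beta)+o(\Lambda)).
\end{equation}

For $p\in S$ put $\omega_p(\alpha,\beta)=\log|v^\alpha s^\beta|_p$. As $(\alpha,\beta)$ varies, $\alpha$ has mean $0$ and $\beta_j$ has mean $d/n$. By the product formula, the means of the $\omega_p$, for $p\in S\cup\{\infty\}$, have sum
$$\frac dn\log\frac{\det A}{\det s}-\delta\Lambda+O(\Lambda/B).$$
We fix $B$ so that this is at most $-3\delta\Lambda/4$. Note that all $\omega_p$ are $O(B\Lambda)$.

\step{Step 2: the auxiliary polynomial.} Let $J$ be the number of tuples $(\alpha_i,\beta_i)_{i\le m}$; then $\log J=o(\Lambda)$. Let $\Omega_p$ be the mean of $\sum_i\omega_p(\alpha_i,\beta_i)$, increased by $m\delta\Lambda/(4|S|+4)$. Thus
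\begin{equation}\label{sum}
\sum_{p\in S\cup\{\infty\}}\Omega_p\le-m\delta\Lambda/2.
\end{equation}
Call a tuple {\sl good} if $\sum_i\omega_p(\alpha_i,\beta_i)\le\Omega_p$ for all $p\in S\cup\{\infty\}$. Put $f=[\F:\Q]$. By Chebyshev's inequality we can fix $m$ so that at least $(1-1/(4f))J$ tuples are good.

Consider the identity
$$\sum_{\rm good}p_{\alpha\beta}\prod_iV_i^{\alpha_i}X_i^{\beta_i}=\sum_{\rm good}p'_{\alpha\beta}\prod_iE_{\alpha_i\beta_i}(V_i,X_i),$$
in rational integers $p_{\alpha\beta}$ and integers $p'_{\alpha\beta}$ of $\F$. It amounts to $fJ$ linear equations in at least $(f+1)(1-1/(4f))J\ge(f+1/2)J$ rational integers, with integer coefficients at most $e^{o(\Lambda)}$ in absolute value. Siegel's lemma gives a nontrivial solution of size $e^{o(\Lambda)}$. Let $P$ be the common value of the two sides. The polynomials on each side are linearly independent, so $P\ne0$.

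\step{Step 3: the index.} Substitute (\ref{test}) in $P$, for each $i$. Let $\psi$ be the coefficient of $Z^\gamma\xi^\tau$ in the resulting series, and put
$$I=\sum_{i,l}\gamma_{il}t_{il}+\sum_i\tau_{in}T_i.$$
The second expression for $P$, together with (\ref{size}) and Cauchy's inequality, gives
$$\log|\psi|\le\Omega_\infty+C_4I+o(\Lambda).$$
Now use the first expression. Since $s$ commutes with $\Psi$, property (b) shows that $q^\gamma\psi$ is a $\Z$-linear combination of the numbers $\prod_iv_i^{\alpha_i}s_i^{\beta_i}$ belonging to good tuples. So it is an $S$-integer of $p$-adic absolute value at most $e^{\Omega_p}$ for $p\in S$. If $\psi\ne0$, the product formula gives
$$\log|\psi|\ge-\sum_{p\in S}\Omega_p-C_5I.$$
By (\ref{sum}), $\psi\ne0$ implies $I\ge c\Lambda$.

Introduce the coordinates $\Xi=\Theta(v)sx$ and the hyperplane $H'=\Theta(v)sH\otimes\C$, which is given by $\xi_n=0$. Give $V_{il}$ the weight $t_{il}$, and each coordinate of $\Xi_i$ the weight $T_i$. We have shown that $P(V,\Theta(V)^{-1}\Xi)$ has index at least $c\Lambda$ at every point with $V_i=v_i$ and $\Xi_i\in H_i'$ for all $i$. Choose such a point $z$, with each $\Xi_i$ generic in $H_i'$ over $\overline\Q$.

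\step{Step 4: the contradiction.} With the notation of (c), put
$$R(V,\Xi)=\prod_\Pi V^NP(V,\Delta\Theta_\Pi^{-1}\Xi),$$
where $V^N=\prod_{i,l}V_{il}^{N_{il}}$ and $\Pi$ is chosen independently for each of the $m$ members. There are boundedly many factors, all nonzero. By (c), $R$ is a polynomial with integer coefficients, of degree $O(\Lambda/t_{il})$ in $V_{il}$ and $O(\Lambda/T_i)$ in $\Xi_i$. On the unit torus it is at most $e^{o(\Lambda)}$, because $d_i\cdot o(T_i)=o(\Lambda)$. All the factors are holomorphic at $z$. Since $P$ is homogeneous in each $X_i$, one of them is a polynomial multiple of the function of Step 3. Hence
$$c\Lambda\le\ind_zR\le\cD(R)=O(\Lambda),\qquad \mathrm m(R)=o(\Lambda).$$

Lemma \ref{zero} applies with $\eta=o(1)$. It gives a nonconstant integer polynomial $Q$ of bounded degree which vanishes at $z$. Its variables have weights comparable to a single number $t$, and $h(Q)=o(t)$. By our choice of the $m$ members, either these variables all belong to one $V_i$, or they all belong to one $\Xi_i$. The first case contradicts (D). In the second case the linear form defining $H_i'$ divides $Q$. So $h(H_i')=o(T_i)$, by Gelfond's inequality. As $\Theta(v)$ has height $o(T)$, we get $h(s_iH_i)=o(T_i)$, a contradiction. \cvd

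Consider a norm on $\R^n$ whose successive minima satisfy $\log\lambda_j=O(T)$. We call the numbers $\lim(\log\lambda_j)/T$ its {\sl critical values}. For a fixed noncritical $\lambda$, let $W(\lambda)\subseteq\Q^n$ be the span of the integer vectors of norm at most $e^{\lambda T}$. It is spanned by the minimal vectors with critical value below $\lambda$, so it is locally constant in $\lambda$.

\begin{lemma}\label{flag}
For a twisted norm and a noncritical $\lambda$, we have $h(sW(\lambda))=o(T)$.
\end{lemma}

\head{Proof.} We may suppose that $r=\dim W(\lambda)$ is neither $0$ nor $n$. Then $\lambda_r/\lambda_{r+1}\le e^{-cT}$. Multiply $A$ by a scalar so that $M=A^{-1}L\Theta(v)s$ has determinant $\pm1$, and apply Lemma \ref{geom}. The matrix $E\bigwedge^{n-r}M$ again defines a twisted norm, with $\bigwedge^{n-r}\rho$ and $\bigwedge^{n-r}s$ in place of $\rho$ and $s$. Its determinant is $\pm1$, so Lemma \ref{hyper} applies to it. Thus $(\bigwedge^{n-r}s)H$ has height $o(T)$. The coefficients of this hyperplane are, up to sign, the Pl\"ucker coordinates of $sW(\lambda)$. \cvd

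\head{Proof of Theorem \ref{sub}.} By Lemma \ref{frame}, applied to a sequence of counterexamples with $C\to\infty$, it is enough to prove the following.

\begin{itemize}
\item[(S)] Let $v$ be a frame, $T\to\infty$ and $h(v)=o(T)$. Let $L\in\GL_n(\R)$ have height $o(T)$, with entries in the (varying) number field generated by finitely many elements algebraic over $\Q(v)$. If $h(s)$ and $h(x)$ are $O(T)$ and (\ref{prod}) holds with a fixed $\delta>0$, then $sx$ lies in a proper rational subspace of height $o(T)$.
\end{itemize}

Put $A_j=\max\{|(Lsx)_j|,e^{-C_0T}\}$. For a large fixed $C_0$ we have $\det A\le e^{-\delta T}\det s$. For the norm with matrix $A^{-1}Ls$, the vector $x$ has norm at most $1$. By Minkowski's theorem the largest critical value is at least $\delta/n$. So $x\in W(\lambda)\ne\Q^n$ for every noncritical $\lambda$ with $0<\lambda<\delta/n$. To bound the height of $sW(\lambda)$, we realize this norm as a direct summand of a twisted norm.

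Apply Lemma \ref{simple} to the highest block and the given algebraic elements. Apply it next to $v'$ and the roots of the resulting $G^0$, and so on. We obtain simple polynomials $G_1,\dots,G_g$ for the blocks $w_1,\dots,w_g$, numbered by increasing height. Let $K_i\subset\C$ be the splitting field over $\Q$ of the numerical polynomial $G_i(w_i,Y)$. Let $K_0$ be the splitting field of $G_1^0$, which is fixed. (If $g=0$, let $K_0$ be a fixed Galois field containing the entries of $L$.) Then:

\begin{itemize}
\item each root of $G_i(w_i,Y)$ generates $K_i$;
\item the roots of $G_i^0$ lie in $K_{i-1}$;
\item the entries of $L$ lie in $K_g$.
\end{itemize}

Put $K=K_0K_1\cdots K_g$ and $\F=K_0\cap\R$. Consider the $\Q$-algebras
$$\cB=K\otimes\bigotimes_i\Q[Y]/(G_i(w_i,Y)),\qquad\cB^0=K\otimes\bigotimes_i\Q[Y]/(G_i^0(Y)).$$
We use power bases in all factors, with a generator of $K$ of height $o(T)$. A {\sl point} of either algebra, that is, a homomorphism to $\C$, consists of an embedding of $K$ and a root of each of the $g$ polynomials. The group $\Gal(K/\Q)$ acts on the points. Let $\pi$ be the bijection from the points of $\cB$ to those of $\cB^0$ which keeps the embedding and sends each root $y_j(w_i)$ to $y_j^0$. It commutes with complex conjugation. For $\Theta=I\otimes\Theta_1\otimes\dots\otimes\Theta_g$, the matrix $\Theta(v)$ is the isomorphism $\cB\otimes\R\to\cB^0\otimes\R$ given by $(\Theta(v)a)(\pi P)=a(P)$.

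Choose a Galois orbit $O$ of points of $\cB$. We claim that
\begin{equation}\label{claim}
P,P'\in O,\quad\sigma\in\Gal(K/\F),\quad\sigma\pi P=\pi P'\qquad\Longrightarrow\qquad\sigma L=L.
\end{equation}
A point of $O$ is determined by its embedding of $K$. So $P'=\sigma P$, and $\sigma\pi P=\pi\sigma P$. On $K_0$, $\sigma$ is the identity or complex conjugation. As $L$ is real, we may compose with conjugation and suppose that it is the identity. Assume that $\sigma$ is trivial on $K_{i-1}$. Then it fixes the $i$-th root in $\pi P$. Since $\pi$ acts bijectively on each set of roots, $\sigma$ fixes the $i$-th root in $P$, and so it is trivial on $K_i$. By induction $\sigma=1$, which proves (\ref{claim}).

Define a function on the points of $\cB^0$ by giving it the value $\sigma L$ at $\sigma\pi P$, for $P\in O$ and $\sigma\in\Gal(K/\F)$, and the value $I$ elsewhere. It is well defined by (\ref{claim}), and it is equivariant for $\Gal(K/\F)$. So it is an element $\widetilde L$ of $\GL_n(\cB^0\otimes\F)$. As a linear map it has entries in $\F$, of height $o(T)$. Letting $A$ and $s$ act componentwise, we obtain a twisted norm
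$$\|y\|'=|A^{-1}\widetilde L\,\Theta(v)\,s\,y|\qquad\text{on }(\cB\otimes\R)^n.$$

Write $\widetilde L\Theta(v)=\Theta(v)M$, where $M\in\GL_n(\cB\otimes\R)$. Then $\|y\|'\asymp|A^{-1}Msy|$, and $M(P)=L$ for $P\in O$. Let $1_O\in\cB$ be the idempotent supported on $O$. Define rational linear maps
$$\iota:\Q^n\to\cB^n,\quad\iota(x)=1_Ox;\qquad\tau:\cB^n\to\Q^n,\quad\tau(y)=\frac1{|O|}\sum_{P\in O}y(P).$$
They have height $o(T)$ and commute with $A$ and $s$. Also $M\iota=\iota L$, $\tau M=L\tau$, and $\tau\iota$ is the identity. After clearing their denominators, they therefore take integer vectors to integer vectors and multiply norms by at most $e^{o(T)}$. Choose $\lambda\in(0,\delta/n)$ noncritical for both norms, and let $W'(\lambda)$ be the subspace attached to $\|\cdot\|'$. Then $W(\lambda)=\tau W'(\lambda)$. So $sW(\lambda)=\tau(sW'(\lambda))$ has height $o(T)$, by Lemma \ref{flag}. \cvd

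\head{Proof of Theorem \ref{roth}.} We first describe how linear forms will be chosen. Let $p,q$ be integers, $\sigma\in\Gamma$, and $w$ a nonempty tuple in $\Gamma$, all of height $O(T)$, with $h(\sigma)=o(T)$. Let $G=\sum g_\mu W^\mu$ be a real Laurent polynomial with fixed support, and suppose that
\begin{equation}\label{near}
|q(\sigma p-qG(w))|\le e^{-cT}.
\end{equation}
For a cube $J$ of exponents, consider the vector $sx$ with coordinates
$$X_\alpha=\sigma w^\alpha\cdot p,\qquad Y_\alpha=w^\alpha\cdot q\qquad(\alpha\in J).$$
We take the following independent linear forms: all the $Y_\alpha$; the form $X_\alpha-\sum g_\mu Y_{\alpha+\mu}$, if all the $\alpha+\mu$ lie in $J$; and the form $X_\alpha$ otherwise. The last case occurs for an arbitrarily small proportion $\vartheta$ of the $\alpha$, if $J$ is large. The product of the absolute values of these forms, divided by $\det s$, is at most
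$$\exp\big(|J|\,(-(1-\vartheta)cT+O(\vartheta T)+o(T))\big).$$
So (\ref{prod}) holds for a suitable fixed $J$.

We now prove the following assertion, by induction on the number of blocks.

\begin{itemize}
\item[(R)] Let $v$ be a frame, and let $\theta$ be real and algebraic over $\Q(v)$. Let $p$ and $q\ge1$ be coprime, and put $T=h(v)+\log q$. If $|\theta-p/q|\le q^{-2}e^{-\epsilon T}$ with a fixed $\epsilon>0$, then $p/q\in\Q(v)$ after a refinement of $v$.
\end{itemize}

If $T$ is bounded, then $v$ is empty and $\theta$, $q$, $p$ are fixed. So let $T\to\infty$; note that $h(p)=O(T)$. If $h(v)=o(T)$, apply (S) to the vector $(p,q)$ and the forms $X-\theta Y$, $Y$. It gives $h(p/q)=o(T)$, which is absurd. Hence $T\asymp h(v'')$.

Put $\ord a=-\lim(\log|a|)/T$ and $\lambda=\epsilon+2\lim(\log q)/T$. Refine $v''$ and expand $\theta$ by (\ref{expansion}). Take real parts, and keep only the terms of order less than $\lambda$. We obtain a Laurent polynomial $G(V'')$, with real coefficients algebraic over $\Q(v')$, such that
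\begin{equation}\label{order}
\ord\,(p/q-G(v''))\ge\lambda.
\end{equation}
Then (\ref{near}) holds with $\sigma=1$ and $w=v''$. Apply (S) with the frame $v'$. It gives a relation
$$p\,Q_1(v'')=q\,Q_2(v''),$$
where $Q_1,Q_2$ are not both zero, and have fixed supports and rational coefficients of height $o(T)$. By (D) we have $Q_1\ne0$ and $Q_1(v'')\ne0$. Expand $Q_2/Q_1$ by the geometric series and keep the terms of order less than $\lambda$. This gives a second solution $G^*$ of (\ref{order}), with rational coefficients of height $o(T)$. If $G\ne G^*$, then (D) would give $\ord(G(v'')-G^*(v''))<\lambda$. Hence $G=G^*$.

Each coefficient of $G$ is thus a sequence of rational numbers, algebraic over $\Q(v')$. Apply the inductive hypothesis to it, taking the number itself as its approximation. After refining $v'$, all the coefficients lie in $\Q(v')$. So $G(v'')=G_1(v)/Q(v')$, for {\sl fixed} Laurent polynomials $G_1$, $Q$ with integer coefficients. Write $Q(v')=\sigma q_0$, with $\sigma\in\Gamma$ and $q_0\in\Z$ of height $o(T)$. Then (\ref{near}) holds for $\sigma$, $q_0p$, $q$, $G_1$ and $w=v$. The linear forms are now fixed, and Theorem \ref{schmidt} gives
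$$Q(v')\,p\,Q_3(v)=q\,Q_4(v),$$
with $Q_3,Q_4$ fixed and not both zero. By (D), $Q_3(v)\ne0$. Thus $p/q\in\Q(v)$, and (R) is proved.

Next, if a fixed Laurent polynomial $f$ over $\Q$ involves a variable of the highest block, then
\begin{equation}\label{height}
h(f(v))\asymp h(v).
\end{equation}
Otherwise $f(v',V'')-f(v)$ would contradict (D).

Suppose now that the theorem is false. Enumerate all pairs $(\phi,R)$, and choose a sequence of solutions of (\ref{approx}) whose $\nu$-th member is not given by any of the first $\nu$ pairs. Write $u=\phi(v)$ by Lemma \ref{frame}. Let $\tilde v$ consist of the blocks up to the highest one occurring in $F(\phi(V),Y)$. By (\ref{height}), $h(\tilde v)=O(\log H)$. So (R) applies to $\tilde v$, with a smaller $\epsilon$. After refinement, $p/q=R(\tilde v)$ with $R$ fixed. Thus a single pair gives infinitely many members of the sequence, a contradiction. \cvd

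\head{Proof of Corollary \ref{digits}.} Take $\Gamma=b^\Z$. The polynomials in question are the values $F(u,Y)$ of finitely many $F$. Consider a sequence of counterexamples to the first assertion, with $k'\to\infty$. The preceding proof gives $p/q=R(\tilde v)$, with $R$ fixed and $h(\tilde v)=O(\log H)$. Write $R$ as a quotient of integer polynomials, and multiply their values by a suitable power of $b$. We obtain two $O(1)$-sparse integers of size $H^{O(1)}$, a contradiction.

For the second assertion we may take $p,q$ coprime and suppose that (\ref{approx}) holds. Then $|p|,q\le H^{k'}$, and Liouville's inequality gives the result after enlarging $k'$. \cvd

\head{Proof of Corollary \ref{block}.} By (\ref{period}) it is enough to exclude a sequence $D\to\infty$ of squares, or of nonsquares with $\eps_D=x+y\sqrt D\le D^A$ for a fixed $A$. Write $D=\sum a_ib^{n_i}$, with fixed nonzero digits $a_i$ and $n_1>n_2>\cdots$. Let $v$ be a frame for $(b^{n_i})_i$, and put $t=\log D\asymp h(v)$. Put $\xi=\sqrt D$ in the first case and $\xi=x/y$ in the second. In the second case
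\begin{equation}\label{pellapprox}
|\sqrt D-x/y|\le y^{-2}D^{-1/2},\qquad y\le D^A.
\end{equation}
In both cases (R) gives $\xi\in\Q(v)$, after refinement. Taking the leading term of its expansion, we get $\xi=\xi_0(1+O(e^{-ct}))$, where $\xi_0$ is a power of $b$ times a rational number of height $o(t)$.

Let $D_0$ be the sum of the terms $a_ib^{n_i}$ with $n_1-n_i=o(t)$. It has the same form as $\xi_0$, and $D=D_0(1+O(e^{-ct}))$. Hence $\xi_0^2/D_0=1+O(e^{-ct})$. The power of $b$ in this quotient must therefore have height $o(t)$, and so must the quotient itself. By Liouville's inequality, $D_0=\xi_0^2$. But $D_0$ is one of the numbers assumed not to be squares. \cvd

\head{Proof of the Main Theorem \ref{pell}.} There are countably many identities. So, as above, it is enough to show that every sequence of solutions is given by a fixed one. Write $u=\phi(v)$ and $\eps_D=x+y\sqrt D$. If $f\circ\phi$ is constant, take $X=x$, $Y=y$ and $Z=1$. Otherwise we disregard the blocks above the highest one occurring in $f\circ\phi$. By (\ref{height}), $T=\log D\asymp h(v)$.

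By (\ref{pellapprox}) and (R), $x/y\in\Q(v)$ after refinement. Hence
$$y^2=\pm\big((x/y)^2-D\big)^{-1}\in\Q(v).$$
So the integer $y$ is algebraic over $\Q(v)$. A second application of (R), with $\theta=y$, gives $x,y\in\Q(v)$ after a further refinement.

We show that the denominators do not involve $v''$. By (\ref{expansion}) there are fixed integer Laurent polynomials $Q(V')\ne0$ and $\sum g_\mu V^\mu$ such that
$$\Big|Q(v')\,y-\sum g_\mu v^\mu\Big|\le e^{-T}.$$
Write $Q(v')=\sigma q_0$ as before. Consider the vector with coordinates $X_*=\sigma\cdot q_0y$ and $X_\mu=v^\mu\cdot1$, and the forms $X_*-\sum g_\mu X_\mu$ and $X_\mu$. Their product is at most $e^{-T}\sigma^{-1}\det s$ in absolute value. Theorem \ref{schmidt} gives a fixed linear relation among the coordinates, and by (D) it involves $X_*$. So $Q(v')y$ is the value of a fixed Laurent polynomial. The same argument applies to $x$.

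Therefore $x=X(v)/Z(v')$ and $y=Y(v)/Z(v')$, with fixed integer Laurent polynomials $X,Y,Z$. We have $h(Z(v'))=o(\log D)$. By (D), Pell's equation gives $X^2-(f\circ\phi)Y^2=\pm Z^2$ identically. This proves the first assertion.

For the second, take $\Gamma=b^\Z$ and a sequence of counterexamples with $k'\to\infty$. For a suitable integer $j\geq0$ with $j=O(h(v'))$, the number $z=b^j|Z(v')|$ is an $O(1)$-sparse integer, and $1\le z\le D^\eta$. The integers $zx$ and $zy$ are sums of boundedly many terms $\pm b^n$ with $n\in\Z$. The terms with $n<0$ add up to a bounded integer. So $zx$ and $zy$ are $O(1)$-sparse, a contradiction. \cvd

\end{document}
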